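\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}{Invariant}

\newcommand{\eps}{\epsilon}
\newcommand{\plog}{\log^{O(1)} n}
\newcommand{\out}{\mathrm{out}}
\newcommand{\mate}{\texttt{mate}}
\newcommand{\push}{\texttt{push}}
\newcommand{\pull}{\texttt{pull}}
\newcommand{\settle}{\texttt{settle}}

\title{Deterministic Fully Dynamic Matching Without Length-3 Augmenting Paths, in Time Linear in the Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neiman and Solomon gave a deterministic fully dynamic algorithm with worst-case update time $O(\sqrt m)$ whose matching is maximal and has no augmenting path of length $3$, and is therefore a $3/2$-approximate maximum cardinality matching (MCM). The faster deterministic algorithms found since then do not exclude these paths.

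We maintain the same guarantee, in arbitrary graphs, with a deterministic \emph{worst-case} update time of $O(\alpha+\plog)$. Here $\alpha=O(\sqrt m)$ is the \emph{current} arboricity, which the algorithm need not know. For planar graphs and graphs excluding a fixed minor, the update time drops from $O(\sqrt n)$ to polylogarithmic.

We also prove that the linear dependence on $\alpha$ is optimal over the whole polynomial range. Under the OMv conjecture, update time $O(\alpha^{1-\eps})$ is impossible for $\alpha=n^\gamma$, for every $0<\gamma<1$, even with randomization and amortization. In particular, so is $O(m^{1/2-\eps})$. Earlier lower bounds of this kind required the exclusion of augmenting paths of length $5$.

Given a bound $\alpha$ on the arboricity, the matching can also be kept $(1+\eps)$-approximate within the same time. For constant arboricity, augmenting paths of length $5$ can be excluded as well, in polylogarithmic amortized time.
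\end{abstract}

\section{Introduction}

This paper is about maintaining a locally optimal matching in a graph that changes over time. The graph has a fixed set of $n$ vertices, and each \emph{update} inserts or deletes one edge. We write $m$ for its current number of edges and $\alpha$ for its current arboricity.

Call a matching \emph{$k$-maximal} if it has no augmenting path of length at most $k$. A $1$-maximal matching is just a maximal matching, and a $3$-maximal matching is a $3/2$-approximate maximum cardinality matching (MCM). The main algorithm of Neiman and Solomon \cite{NS13} maintains a $3$-maximal matching deterministically in worst-case time $O(\sqrt{n+m})$ per update, a bound which they sharpen to $O(\sqrt m)$ up to an additive logarithmic term. For graphs of low arboricity they give a second, much faster algorithm, but its matching is only maximal.

Two questions arise. Can the guarantee of the first algorithm be had at the speed of the second? And can $\sqrt m$ be replaced by a smaller power of $m$, as has happened for $(3/2+\eps)$-approximate matching? We answer both.

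\medskip\noindent{\bf Our results.}
We give a deterministic algorithm that explicitly maintains a $3$-maximal matching in any dynamic graph, with \emph{worst-case} update time
\[
O(\alpha+\plog)
\]
(Theorem \ref{thm:main}). It needs no bound on $\alpha$ in advance, and it changes $O(\log n)$ edges of the matching per update. Since $\alpha=O(\sqrt m)$, our bound is always $O(\sqrt{n+m})$. On graphs of polylogarithmic arboricity it is exponentially smaller.

The dependence on $\alpha$ cannot be improved by any polynomial factor, unless the online matrix-vector multiplication (OMv) conjecture fails. This holds for arboricity $n^\gamma$, for every fixed $0<\gamma<1$, even for bipartite graphs and for randomized amortized algorithms facing an oblivious adversary (Theorem \ref{thm:lower}). So under OMv the answer to the second question is negative, and the complexity of the problem is determined, up to subpolynomial factors, as a function of $\alpha$, of $m$ and of $n$.

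We then strengthen the guarantee. Given a bound $\alpha$ on the arboricity and a fixed $\eps>0$, the matching can be kept both $3$-maximal and $(1+\eps)$-approximate within the same worst-case time (Corollary \ref{cor:approx}). A $5$-maximal matching can be maintained in amortized time $O(\alpha^2\log n+\plog)$ (Theorem \ref{thm:five}). This does not extend to all constant lengths: a $9$-maximal matching needs update time $n^{1/2-o(1)}$ under OMv, already for arboricity $2$ (Theorem \ref{thm:nine}).

Our results do not speed up the maintenance of a matching that is only required to be maximal, and we do not determine the optimal bounds for lengths $5$ and $7$. We have not tried to minimize the exponent of the logarithm.

\subsection{Related Work}

Against an oblivious adversary, a maximal matching can be maintained in logarithmic \cite{BGS11} and even constant \cite{Sol16} amortized time. Deterministically, Bernstein, Bhattacharya, Kiss and Saranurak \cite{BBKS25} obtained amortized time $\tilde O(n^{8/9})$, and Chuzhoy, Khanna and Song \cite{CKS26} reduced it to $n^{1/2+o(1)}$. Chekuri et al.\ \cite{CCH24} obtained worst-case time $O(\alpha+\log^2n\log\alpha)$.

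For fixed $\eps$, a $(1+\eps)$-approximate MCM can be maintained deterministically in time $O(\sqrt m)$ \cite{GP13} or $O(\alpha)$ \cite{PS16}, and a $(3/2+\eps)$-approximate MCM in time $O(m^{1/4})$ \cite{BS16,GSSU22}. None of these algorithms excludes augmenting paths of length $3$. As far as we know, \cite{NS13} has remained the fastest deterministic algorithm that does.

Abboud and Vassilevska Williams \cite{AV14} proved conditional lower bounds for $5$-maximal matchings, and Henzinger, Krinninger, Nanongkai and Saranurak \cite{HKNS15} showed that such matchings need update time $m^{1/2-o(1)}$ under OMv. For length $3$, a preprint of Kashyop and Narayanaswamy \cite{KN18} states an expected amortized bound of $O(\sqrt n)$ against an oblivious adversary. By Theorem \ref{thm:lower} such a bound would refute the OMv conjecture. Their algorithm records each free vertex at all of its neighbors, and at the end of Section \ref{sec:lower} we give a fixed update sequence on which this alone costs $\Omega(n)$ per update.

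Keeping one side of an expanding bipartite graph matched is a classical online problem \cite{FFP88}, and it is a step of \cite{BBKS25}. Our solution uses several known tools: local load balancing as in \cite{KKPS14}, round-robin refreshing of degree estimates as in \cite{SW20,CCH24}, and cycle cancelling with dynamic trees \cite{ST83}, which was applied to dynamic fractional orientations in \cite{CR22}.

\subsection{Overview of the Algorithm}

We keep the framework of \cite{NS13}. Each vertex stores its free neighbors. Then a vertex $x$ that has lost its mate can look for an augmenting path of length $3$ in time $O(\deg(x))$, and can announce that it is free in the same time. So the task is to keep the vertices of high degree matched. When $\deg(x)>\sqrt{2m}$, a counting argument gives a neighbor of $x$ whose mate has low degree. Then $x$ takes that neighbor, and the mate becomes a \emph{surrogate} for $x$.

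We lower the threshold to $O(\alpha+\plog)$. At this threshold all the mates of the neighbors of $x$ may have high degree, even in a forest. A surrogate may be logarithmically many steps away, and there is no time for a breadth-first search. Instead we maintain, independently of the matching, three \emph{private} neighbors for each vertex of high degree, with no vertex private to two others. If a vertex may only take one of its private neighbors, then the possible chains of displacements starting at $x$ form a tree. We walk down this tree, always into a subtree of less than half the size. Two private neighbors make the halving possible, and the third lets us avoid odd cycles.

The private neighbors are found in three steps. Load balancing over a low out-degree orientation gives each vertex of high degree a list of polylogarithmic length, with every vertex appearing in few lists. A second load balancing, with cycle cancelling, reduces the lists to a forest. In the forest we assign private neighbors by another halving walk.

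An update may move polylogarithmically many free vertices above the threshold, while we can afford to match only one of them. As in \cite{NS13}, we treat the worst offender first. The argument of Dietz and Sleator \cite{DS87} shows that the others exceed the threshold by at most a polylogarithmic amount.

\section{Preliminaries}

The graph $G=(V,E)$ is simple and initially has no edges. The processing of one update is a \emph{round}. We work in the word RAM model, and set $L=\lceil 2\log_2 n\rceil$.

An \emph{augmenting path} for a matching $M$ is a simple path between two unmatched vertices whose edges lie alternately outside and inside $M$. By \cite{HK73}, a $3$-maximal matching has at least $2/3$ of the size of an MCM, and a $5$-maximal matching at least $3/4$. The \emph{arboricity} $\alpha$ is the least number of forests that cover $E$. It is $O(\sqrt m)$, and an update changes it by at most $1$.

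\begin{theorem}[Chekuri et al.\ \cite{CCH24}]\label{thm:orient}
There is a deterministic fully dynamic algorithm that explicitly maintains an orientation of $G$ with maximum out-degree $O(\alpha+\log n)$, where $\alpha$ is the current arboricity, in worst-case time $O(\log^3n)$ per update.
\end{theorem}

We also use dynamic trees \cite{ST83,AHLT05}. They support the following operations on a forest in $O(\log n)$ worst-case time: link, cut, test connectivity, return the size of a tree, and find a marked vertex in a tree. If the forest is bipartite and has edge weights, they also support reading or changing a weight, finding the lightest odd-numbered edge of a path, and subtracting a value from the odd-numbered edges of a path while adding it to the even-numbered ones. (For the last two operations, each path cluster stores one minimum for each direction of crossing the bipartition, and a lazy increment.)

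\section{Private Neighbors}\label{sec:private}

In this section we give every vertex of high degree three neighbors of its own. No matching is involved yet.

\subsection{Balanced Assignments}

Consider a set of \emph{clients}, each client $u$ having a list $N(u)$ of \emph{servers}. At most $n^2$ servers appear in the lists. Client $u$ places $b(u)$ units on its list, of which $x(u,v)$ are on server $v$. In a \emph{simple} assignment $x(u,v)\in\{0,1\}$, and in an \emph{unrestricted} assignment $x(u,v)$ is any nonnegative integer. A server $v\in N(u)$ is \emph{used} by $u$ if $x(u,v)>0$. It is \emph{open} to $u$ if $x(u,v)=0$ or the assignment is unrestricted.

The \emph{load} of $v$ is $\sum_u x(u,v)$. Each server stores a number $h(v)$, which equals its load except during a repair. The assignment is \emph{balanced} if for every client $u$,
\begin{equation}\label{eq:bal}
h(v)\le h(v')+1\qquad\text{whenever $v$ is used by $u$ and $v'$ is open to $u$.}
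\end{equation}

\begin{lemma}\label{lem:load}
Suppose that $h$ gives the loads, the assignment is balanced, and at least half of each list is open to its client. If $\sum_{u:\,v\in N(u)}b(u)/|N(u)|\le L$ for every server $v$, then all loads are at most $5L$.
\end{lemma}
\begin{proof}
Suppose that the maximum load is $H>5L$, and let $V_j$ be the set of servers of load at least $H-j$. Fix $0\le j\le L$, and let $U$ be the set of clients that use a server of $V_j$. By \eqref{eq:bal}, all servers open to these clients lie in $V_{j+1}$. Hence
\[
4L\,|V_j|\ \le\ \sum_{u\in U}b(u)\ \le\ 2\sum_{u\in U}\frac{b(u)}{|N(u)|}\,|N(u)\cap V_{j+1}|\ \le\ 2L\,|V_{j+1}| .
\]
So $|V_{L+1}|\ge 2^{L+1}>n^2$. This is impossible, since the servers of $V_{L+1}$ have positive load and thus appear in lists.
\end{proof}

The procedures of Figure \ref{fig:push} repair an assignment after one unit has been added or removed.

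\begin{figure}[!ht]
\fbox{\begin{minipage}{0.97\textwidth}
$\push(v)$:
\begin{enumerate}
\item While some client $u$ uses $v$ and has an open server $v'$ with $h(v')<h(v)$:\\
move a unit of $u$ from $v$ to $v'$, and set $v\leftarrow v'$;
\item Increase $h(v)$ by $1$;
\end{enumerate}
$\pull(v)$:
\begin{enumerate}
\item While $v$ is open to some client $u$ that uses a server $v'$ with $h(v')>h(v)$:\\
move a unit of $u$ from $v'$ to $v$, and set $v\leftarrow v'$;
\item Decrease $h(v)$ by $1$;
\end{enumerate}
\end{minipage}}
\caption{Repairing a balanced assignment.}\label{fig:push}
\end{figure}

\begin{lemma}\label{lem:push}
Suppose that \eqref{eq:bal} holds and that $h$ gives the loads, except that $v$ has load $h(v)+1$ (respectively, $h(v)-1$). Then $\push(v)$ (respectively, $\pull(v)$) makes at most $\max_w h(w)$ moves. Afterwards $h$ gives all the loads and \eqref{eq:bal} holds.
\end{lemma}
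\begin{proof}
Each move transfers the discrepancy to the new server $v$. By \eqref{eq:bal}, the moved unit of $u$ goes from a server with $h=j+1$ to a server with $h=j$, for some $j$. Again by \eqref{eq:bal}, all servers used by $u$ have $h\le j+1$, and all servers open to $u$ have $h\ge j$. This remains true after the move, so \eqref{eq:bal} is preserved. The value $h(v)$ is strictly monotone along the loop, which bounds the number of moves. The exit condition of the loop says that the final change of $h(v)$ preserves \eqref{eq:bal}.
\end{proof}

\subsection{From Orientations to Short Lists}

We run the algorithm of Theorem \ref{thm:orient}. Its net effect in a round is a sequence of at most $R=\Theta(\log^3n)$ \emph{arc operations}, each deleting or inserting one arc. We process them one at a time, deletions first. In this subsection $\deg$ and $\out$ denote the degree and out-degree in the directed graph built so far. Throughout a round all out-degrees are at most some $D=O(\alpha+\log n)$, which is used only in the analysis. Set
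\[
K=2000,\qquad s=RL^2,\qquad B=125\,sL .
\]

To \emph{inspect} an arc $v\to u$ is to mark it as \emph{admitted} if $\deg(u)\ge K\cdot\out(v)$, and as not admitted otherwise. Each vertex keeps a queue of its incident arcs and a queue of its outgoing arcs. A new arc is appended to its three queues and inspected. After every arc operation, in each nonempty queue whose length changed, we do the following four times: inspect the first arc and move it to the back.

\begin{lemma}\label{lem:admit}
After each arc operation, every admitted arc $v\to u$ has $\deg(u)\ge K\cdot\out(v)/4$, and every arc $v\to u$ with $\deg(u)\ge 4K\cdot\out(v)$ is admitted.
\end{lemma}
\begin{proof}
Consider a queue containing the arc, and let $d$ be its length when the arc was last put at its back. If the length has changed $t$ times since, then $4t\le d-1$. So the length has stayed in $[3d/4,5d/4]$ during this period, and the last inspection of the arc lies in the period. Thus each of $\deg(u)$ and $\out(v)$ is within a factor $2$ of its value at the last inspection.
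\end{proof}

We number the outgoing arcs of each vertex $v$ by $1,\dots,\out(v)$. When an arc is deleted, the last arc takes over its number. The vertex $v$ is split into $s$ servers $(v,0),\dots,(v,s-1)$, and its arc number $p$ belongs to the server $(v,p\bmod s)$. Each vertex $u$ is also a client, whose list $N(u)$ consists of the servers of the admitted arcs entering $u$. We define the \emph{score} and the number of units of $u$ by
\[
\sigma(u)=|N(u)|-\lceil\deg(u)/2\rceil,\qquad b(u)=\min\{B,\max\{0,\sigma(u)\}\}.
\]
The vertex $u$ is \emph{heavy} if $\sigma(u)\ge B$, and \emph{light} otherwise. An arc operation changes $O(1)$ list entries, and changes the scores by $O(1)$ in total. If $\deg(u)\ge4KD$, then all arcs entering $u$ are admitted, and $|N(u)|\ge\deg(u)-D$. Therefore every vertex satisfies
\begin{equation}\label{eq:deg}
\deg(u)\le\max\{4KD,\ 2\sigma(u)+2D+1\}.
\end{equation}

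\begin{lemma}\label{lem:lists}
In worst-case time $O(D+RL^2)$ per round, we can maintain for each heavy vertex $u$ a set $C(u)$ of $B$ neighbors, such that every vertex lies in at most $B/25$ of these sets. Only $O(RL)$ sets are created, destroyed or changed in a round.
\end{lemma}
\begin{proof}
We maintain a balanced simple assignment, and let $C(u)$ consist of the vertices that have a server used by $u$. The servers in $N(u)$ belong to distinct vertices, so $|C(u)|=B$ if $u$ is heavy.

We check the hypotheses of Lemma \ref{lem:load} after an arc operation. If $b(u)>0$, then $|N(u)|>\deg(u)/2$. Also $b(u)\le|N(u)|/2$, because $|N(u)|\le\deg(u)$. If $\out(v)\le s$, then a server of $v$ is in at most one list, so its sum in Lemma \ref{lem:load} is at most $1/2$. Otherwise the server is in at most $2\,\out(v)/s$ lists. By Lemma \ref{lem:admit}, each of them contributes at most $2B/\deg(u)\le 8B/(K\cdot\out(v))$, for a total of at most $16B/(Ks)=L$. So all loads are at most $5L$, and a vertex lies in at most $5sL=B/25$ sets.

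Next we show how to keep the assignment balanced. In each of the following cases \eqref{eq:bal} holds when $\push$ or $\pull$ is called, so Lemma \ref{lem:push} applies.
\begin{itemize}
\item To add a unit to $u$, place it on a least loaded open server $v$, and call $\push(v)$.
\item To take a unit from $u$, remove it from a most loaded used server $v$, and call $\pull(v)$.
\item To delete $v$ from $N(u)$, remove the entry. If it carried a unit, discard the unit and call $\pull(v)$.
\item To insert $v$ into $N(u)$, add it as an open server if this respects \eqref{eq:bal}. Otherwise $u$ uses a server of load at least $h(v)+2$, so all its open servers have load above $h(v)$. In that case add $v$ with an extra unit on it, and call $\push(v)$.
\end{itemize}
After the list changes caused by an arc operation, $O(1)$ applications of the first two cases restore the prescribed values $b(u)$. Thus an arc operation causes $O(1)$ calls. The loads stay $O(L)$ throughout, so each call makes $O(L)$ moves.

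Each client keeps its used servers and its open servers in two search trees keyed by $h$. To find a move at a server, or to change its value $h$, we visit the $O(D/s+1)$ clients that list it and spend $O(\log n)$ time on each. A round therefore makes $O(RL)$ moves and takes time $O(RL^2(D/s+1))=O(D+RL^2)$.
\end{proof}

\subsection{From Short Lists to a Forest}

We now use a second instance. Its clients are the heavy vertices, its servers are a separate copy of $V$, and the list of $u$ is $C(u)$. Clients and servers have degree at most $B$, so we can afford to scan their neighborhoods.

\begin{lemma}\label{lem:forest}
In additional worst-case time $\plog$ per round, we can maintain a forest $\Phi$ of client-server pairs $(u,v)$ with $v\in C(u)$, such that at the end of each round every client has degree at least $5$ in $\Phi$.
\end{lemma}
\begin{proof}
We maintain a balanced unrestricted assignment with $25L$ units per client. Once the new sets $C(u)$ of a round are known, we first remove every client whose set was changed or destroyed. Its units are removed one at a time, each followed by a call to $\pull$. We then insert the clients with new or changed sets. Each unit is placed on a least loaded server of the list, followed by a call to $\push$.

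At any moment, the lists present are a subfamily of the old sets or of the new sets. So the sum in Lemma \ref{lem:load} is at most $(B/25)\cdot 25L/B=L$, and the loads are at most $5L$ after each call. It follows that there are $\plog$ moves in a round, and that at its end every client uses at least $25L/5L=5$ servers.

We keep all pairs with $x(u,v)>0$ inside a forest $\Phi$, stored in dynamic trees with weights $x$. The forest may also have edges of weight $0$. We require the following strengthening of \eqref{eq:bal}:
\begin{equation}\label{eq:strong}
h(v)\le h(v')+1\qquad\text{for all $(u,v)\in\Phi$ and $v'\in C(u)$.}
\end{equation}
Two rules are added to the procedures. First, when a unit is placed on a pair outside $\Phi$, we add the pair to $\Phi$. If it closes a cycle, let $\delta$ be the least weight of an odd-numbered edge on the forest path between its ends. We subtract $\delta$ from the odd-numbered edges, add $\delta$ to the even-numbered edges and to the new edge, and delete one odd-numbered edge whose weight is now $0$. The path has odd length, so this changes no load and no client's number of units. Second, immediately before the final step of $\push$ or $\pull$ changes $h(v)$, we delete from $\Phi$ the edges of weight $0$ at all clients that list $v$. The edges of a removed client are deleted as well.

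A unit is always placed on, or moved to, a server with minimum $h$ in its list. So a new edge satisfies \eqref{eq:strong}. Cancelling a cycle creates no further edges and does not change $h$, so it preserves \eqref{eq:strong}. A change of $h(v)$ concerns only the clients that list $v$. For them the second rule makes \eqref{eq:strong} the same as \eqref{eq:bal}, which the exit condition preserves. Hence the proof of Lemma \ref{lem:push} remains valid. Each step takes $O(B^2\log n)$ time by direct scanning.
\end{proof}

\subsection{From the Forest to Private Neighbors}

Each client will \emph{own} three of its neighbors in $\Phi$, and each server will have at most one owner. After $\Phi$ has been updated, we cancel the ownerships whose edges were deleted during the round. Counting the needs of new clients, $\plog$ ownerships are now missing. We supply them one at a time.

Let $u$ own at most two servers, and view its tree as rooted at $u$. We walk down the tree, starting from $w=u$. The current client $w$ owns at most two servers and has at least four children, so it has two children that it does not own. Let $v$ be the one of these two with the smaller subtree, and give $v$ to $w$. If $v$ had no owner, we stop. Otherwise its former owner is a child of $v$ and now owns at most two servers, and we continue from that child.

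The size of the current subtree at least halves in each step, so the walk stops after $O(\log n)$ steps, with one ownership fewer missing. A step takes $O(\log n)$ time, since a subtree size is found by cutting an edge, asking for a size, and linking the edge again.

Let $S(u)$ be the set of vertices owned by $u$. Together with \eqref{eq:deg}, this proves the following.

\begin{theorem}\label{thm:private}
There are $B,Q=\plog$ and a deterministic algorithm with worst-case update time $O(\alpha+\plog)$ that maintains an integer score $\sigma(u)$ for each vertex, with the following properties.
\begin{enumerate}
\item Every vertex has $\deg(u)\le 2\max\{\sigma(u),0\}+O(\alpha+\log n)$.
\item In a round, the absolute changes of the scores sum to at most $Q$.
\item Every heavy vertex $u$, that is, every vertex with $\sigma(u)\ge B$, owns a set $S(u)$ of three neighbors. These sets are pairwise disjoint, and $\plog$ ownerships change in a round.
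\end{enumerate}
\end{theorem}

\section{General Graphs}\label{sec:main}

We now maintain a $3$-maximal matching $M$ on top of Theorem \ref{thm:private}. During a round an unmatched vertex is either \emph{free} or \emph{pending}, where pending means that it has still to be processed. No vertex is pending between rounds.

\subsection{Data Structures}

Besides the adjacency lists and a search tree of the edges, we keep the following.
\begin{itemize}
\item The matching $M$, and the value $\mate(v)$ for each matched vertex $v$.
\item For each vertex $v$, a doubly linked list $F(v)$ of its free neighbors. The list cells are stored with the edges, so these lists are updated in $O(\deg(u))$ time when a vertex $u$ starts or stops being free.
\item A maximum heap of the free vertices, keyed by score.
\item The \emph{displacement graph}. This is the directed graph on $V$ with an arc $x\to y$ whenever $y$ is matched and $\mate(y)\in S(x)$. Loops are allowed.
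\end{itemize}
A change of one matched edge or of one ownership changes $O(1)$ arcs of the displacement graph. Since the sets $S(x)$ are disjoint, all in-degrees are at most $1$. So each weakly connected component has at most one cycle. We set aside one arc of each cycle, marking its head, and store all other arcs in dynamic trees. An inserted arc is set aside if its ends are already connected. When a tree arc is deleted, we link the set-aside arc of its component if that arc joins the two sides. Each change takes $O(\log n)$ time.

Let $T(x)$ be the set of vertices reachable from $x$ in the displacement graph, including $x$. If $x$ is unmatched then it has in-degree $0$, so its component is an out-tree with root $x$ and vertex set $T(x)$. For a child $y$ of $x$, we can then find $|T(y)|$ and test membership in $T(y)$ in $O(\log n)$ time, by temporarily cutting the arc $x\to y$.

\subsection{Algorithm}

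The following invariants hold initially and are kept throughout, also while some vertices are pending.

\begin{invariant}\label{inv:match}
No augmenting path of length $1$ or $3$ has two free endpoints.
\end{invariant}
\begin{invariant}\label{inv:new}
A vertex is light at the moment it becomes free.
\end{invariant}
\begin{invariant}\label{inv:score}
Every free vertex has score at most $B+Q(2+\ln n)$.
\end{invariant}

Between rounds, Invariant \ref{inv:match} says that $M$ is $3$-maximal. A round is described in Figure \ref{fig:update}, and its main subroutine in Figure \ref{fig:settle}. All data structures are updated along with each change.

\begin{figure}[!ht]
\fbox{\begin{minipage}{0.97\textwidth}
\texttt{update}$(\{u,v\})$:
\begin{enumerate}
\item For an addition: make each free vertex among $u,v$ pending, and then add the edge.\\
For a deletion: remove the edge, and if it was in $M$, make $u$ and $v$ pending;
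\item Update the scores and the sets $S(\cdot)$ by Theorem \ref{thm:private};
\item While there is a pending vertex $x$, call $\settle(x)$;
\item If a free vertex $z$ of maximum score is heavy, make $z$ pending and call $\settle(z)$;
\end{enumerate}
\end{minipage}}
\caption{One round of the algorithm.}\label{fig:update}
\end{figure}

\begin{figure}[!ht]
\fbox{\begin{minipage}{0.97\textwidth}
$\settle(x)$:
\begin{enumerate}
\item If $F(x)\ne\emptyset$, match $x$ to a vertex of $F(x)$ and return;
\item If $x$ is heavy:
  \begin{enumerate}
  \item If some vertex of $S(x)$ is pending, match $x$ to it and return;
  \item Of the three mates of the vertices of $S(x)$, pick two vertices $y$ such that $T(y)$ does not contain the owner of $x$ (if $x$ has one). Of these two, let $y$ have the smaller $|T(y)|$;
  \item Let $t=\mate(y)$. Replace $\{t,y\}$ by $\{x,t\}$ in $M$, and make $y$ pending;
  \item Set $x\leftarrow y$ and go to step 1;
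  \end{enumerate}
\item If $x$ has a matched neighbor $w$ whose mate $w'$ has a free neighbor $f$, replace $\{w,w'\}$ by $\{x,w\}$ and $\{w',f\}$ in $M$ and return;
\item Make $x$ free;
\end{enumerate}
\end{minipage}}
\caption{Processing a pending vertex.}\label{fig:settle}
\end{figure}

\subsubsection{Edge Addition and Edge Deletion}

Step 1 of \texttt{update} preserves Invariant \ref{inv:match}. Indeed, on a forbidden path every edge outside $M$ has a free endpoint, whereas an added edge has none. A deletion creates no free vertex and no matched edge. Step 2 affects neither $M$ nor the set of free vertices. At this point at most two vertices are pending.

\subsubsection{Settling a Vertex}

\begin{lemma}\label{lem:settle}
A call to $\settle$ executes step 2(c) at most $\log_2n$ times, reduces the number of pending vertices, and does not decrease $|M|$. It preserves Invariants \ref{inv:match} and \ref{inv:new}. At most one vertex starts or stops being free during the call.
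\end{lemma}
\begin{proof}
If step 2(b) is reached, then the three vertices of $S(x)$ are neither free nor pending, so they are matched. Their mates are the three children of $x$ in the out-tree $T(x)$. The subtrees of these children are disjoint, so at most one contains the owner $o$ of $x$. Thus $y$ is well defined, and $|T(y)|<|T(x)|/2$.

Step 2(c) changes only the arcs entering $x$, $t$ and $y$. The new arcs are the loop at $x$ and, if $o$ exists, the arc $o\to t$. Neither $x$ nor $o$ lies in the old set $T(y)$. So the new set $T(y)$ is contained in the old one. Hence $|T(x)|$ at least halves from one iteration to the next, which gives the first claim. Step 2(c) preserves $|M|$, the set of free vertices and the number of pending vertices. The last step of the call removes at least one pending vertex, does not decrease $|M|$, and changes the set of free vertices by at most one element.

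Step 4 is reached only with a light vertex, so Invariant \ref{inv:new} holds. For Invariant \ref{inv:match}, observe that every edge added to $M$ has an endpoint with no free neighbor. In step 1, and for the edge $\{w',f\}$, this is the endpoint that was free. For the other edges it is $x$. Such an edge is not the middle edge of a forbidden path, so steps 1--3 create no forbidden path. Step 4 could only create one that ends at $x$, and steps 1 and 3 have just checked that there is none.
\end{proof}

\subsubsection{Bounding the Scores of Free Vertices}

A free vertex may become heavy when the scores change. We show that step 4 of \texttt{update} suffices to keep this under control, following the argument of \cite{DS87}.

\begin{lemma}
Invariant \ref{inv:score} holds at all times.
\end{lemma}
\begin{proof}
Let the \emph{excess} of a vertex $u$ be $\max\{0,\sigma(u)-B+1\}$ if $u$ is free, and $0$ otherwise. By Invariant \ref{inv:new}, excesses increase only in step 2 of \texttt{update}, and these increases sum to at most $Q$. After step 4, a vertex that had the largest excess has excess $0$.

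Let $a_k$ be the average of the $k$ largest excesses, and let $H_k=\sum_{j=1}^k1/j$. We claim that at the end of every round
\[
a_k\le Q(1+H_n-H_k)\qquad\text{for all $1\le k\le n$.}
\]
Initially all excesses are $0$. Steps 1--3 increase $a_k$ by at most $Q/k$. For $k<n$, the value of $a_k$ after step 4 is at most the value of $a_{k+1}$ before it. The latter is at most
\[
Q(1+H_n-H_{k+1})+\frac{Q}{k+1}=Q(1+H_n-H_k).
\]
For $k=n$ the claim is that the total excess is at most $nQ$. Before step 4 the total is at most $nQ+Q$. If it exceeds $nQ$, then the largest excess exceeds $Q$, and step 4 restores the bound. This proves the claim. Consequently $a_1\le QH_n+Q\le Q(2+\ln n)$ also in the middle of a round.
\end{proof}

By Invariant \ref{inv:score} and Theorem \ref{thm:private}, all free vertices and all light vertices have degree at most some $d=O(\alpha+\plog)$. (In step 1 of \texttt{update} we use this bound from the end of the previous round.) So step 1 takes $O(d+\log n)$ time. Step 2 takes $O(\alpha+\plog)$ time, including the changes to the heap and to the displacement graph.

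There are at most three calls to $\settle$. Each spends $O(\log^2n)$ time in its loop, scans the neighbors of at most one light vertex in $O(1)$ time per neighbor, and updates the lists $F(\cdot)$ for at most one vertex of degree at most $d$. This proves our main result.

\begin{theorem}\label{thm:main}
In a fully dynamic $n$-vertex graph that starts with no edges, a maximal matching with no augmenting path of length $3$, and hence a $3/2$-approximate MCM, can be maintained deterministically in worst-case time $O(\alpha+\plog)$ per update, where $\alpha$ is the current arboricity. Each update changes $O(\log n)$ edges of the matching.
\end{theorem}

\section{Optimality of the Update Time}\label{sec:lower}

In the OMv problem we are given an $N\times N$ Boolean matrix $A$, and then $N$ Boolean vectors, one at a time. We must output the Boolean product of $A$ with each vector before seeing the next. The \emph{OMv conjecture} \cite{HKNS15} says that for no constant $\eps>0$ can this be done in total time $O(N^{3-\eps})$ with error probability at most $1/3$.

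In our lower bounds, amortized update time $\tau$ means that $t$ updates, starting from the graph with no edges, take total time $O((n+t)\tau)$. The algorithm stores the mate of each vertex. It may be randomized, and only has to be correct with probability $2/3$ after each update of a fixed sequence.

Fix $0<\gamma<1$ and let $a=\lfloor N^\gamma\rfloor$. Split the rows of $A$ into $\lceil N/a\rceil$ blocks of at most $a$ rows. For each block we build a bipartite graph. It has a vertex for each row of the block, a vertex for each column, and an edge for each entry $1$ of the block. Each column $x$ also has a \emph{switch} vertex $\bar x$. A column is \emph{on} if its entry in the current vector is $1$, and \emph{off} otherwise. The edge $\{x,\bar x\}$ is present exactly when $x$ is off.

This graph has $n=\Theta(N)$ vertices. Its arboricity is at most $a\le n^\gamma$: take one star for each row, and add the switch edges to the first of these forests. A new vector is installed by at most $N$ updates. The point of the construction is that a $3$-maximal matching selects a small set of columns that determines the product.

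\begin{lemma}\label{lem:span}
Let $M$ be $3$-maximal, and let $Z$ be the set of columns that are on and are matched to rows. Then $|Z|\le a$, and every row adjacent to a column that is on is adjacent to a column of $Z$.
\end{lemma}
\begin{proof}
The first claim is clear. Let a row $r$ be adjacent to a column $x\notin Z$ that is on. Then $x$ is unmatched, so $r$ is matched to some column $x'$. If $x'$ were off, then its switch $\bar x'$ would be unmatched, and $x,r,x',\bar x'$ would be an augmenting path. So $x'\in Z$.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume the OMv conjecture, and fix $0<\eps<\gamma<1$. No algorithm maintains a $3$-maximal matching in $n$-vertex bipartite graphs of arboricity at most $n^\gamma$ with amortized update time $O(n^{\gamma-\eps})$. Consequently, in general graphs neither $O(n^{1-\delta})$ nor $O(m^{1/2-\delta})$ is possible for any constant $\delta>0$.
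\end{theorem}
\begin{proof}
Run an algorithm with amortized time $\tau=O(n^{\gamma-\eps})$ on the graph of each block. After installing a vector, read $Z$ from the mates of the rows, and compute the OR of the columns of $Z$ within the block in $O(a^2)$ time. By Lemma \ref{lem:span}, this is the required block of the product.

Even if the matching is wrong, the result contains no false $1$, because we use only columns that are on. The updates do not depend on the matchings. So the OR of the results of $O(\log N)$ independent copies is correct for all blocks and all vectors with probability at least $2/3$. Each copy receives $O(N^2)$ updates, so the total time is
\begin{equation}\label{eq:total}
O\Big(\frac Na\,(N^2\tau+Na^2)\log N\Big)=O\big((N^{3-\eps}+N^{2+\gamma})\log N\big),
\end{equation}
which contradicts the conjecture. For the last statement take $\gamma$ close to $1$, and use $m\le n^2$.
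\end{proof}

The same graph gives an unconditional bound for algorithms that record each free vertex at all its neighbors. Take a block of $a\le N/2$ rows with all entries $1$, and alternately turn all columns off and on. When all are off, every maximal matching covers all columns. When all are on, at least $N/2$ columns are free, and each has degree $a$. Such an algorithm therefore spends amortized time $\Omega(a)$ per update.

\section{Longer Augmenting Paths}

The algorithm of Section \ref{sec:main} allows further augmentations at the end of a round. An augmentation makes no vertex free, so it preserves Invariants \ref{inv:new} and \ref{inv:score}. Afterwards a forbidden path must have one of the newly matched edges in the middle. We test each such edge in $O(1)$ time, by reading up to two entries in the lists $F(\cdot)$ of its endpoints, and we augment along the path if there is one. This second augmentation creates no forbidden path, since each of its two new edges has an endpoint that was free. Thus augmenting along a path of length $k$ and restoring Invariant \ref{inv:match} takes $O(k(\alpha+\plog))$ time.

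\subsection{A Better Approximation Ratio}

\begin{theorem}\label{thm:approx}
Suppose that a deterministic algorithm maintains a $\rho$-approximate MCM with worst-case update time $\tau$, reporting the at most $\tau$ edge changes of each round. Then for every fixed $\eps>0$, a $3$-maximal matching that is a $\rho(1+\eps)$-approximate MCM can be maintained deterministically in worst-case time $O(\tau+\alpha+\plog)$.
\end{theorem}
\begin{proof}
Let $M'$ be the matching of the given algorithm, and let $k=\lceil1/\eps\rceil$. We maintain the set $\Pi$ of components of $M\triangle M'$ that are augmenting paths for $M$ with at most $k$ edges of $M'$. A change of one edge affects $O(1)$ components, and we update $\Pi$ by walking $O(k)$ steps from its ends. At the end of each round, if $\Pi\ne\emptyset$, we augment along one of its paths as above.

Let $\mu$ be the size of an MCM and let $c=k/((k+1)\rho)$. We claim that $|M|\ge c\mu$ after every round. If $\Pi$ is found empty, then $|M'|-|M|\le|M'|/(k+1)$, which gives the claim. Otherwise, note that the round so far has decreased $|M|-c\mu$ by at most $1$. Indeed, a deletion decreases $|M|$ by at most $1$ and does not increase $\mu$, while an addition increases $\mu$ by at most $1$ and does not decrease $|M|$. The augmentation makes up for this loss.
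\end{proof}

For fixed $\eps$, Peleg and Solomon \cite{PS16} deterministically maintain a $(1+\eps)$-approximate MCM in worst-case time $O(\alpha)$, when the arboricity never exceeds $\alpha$. By \cite{SS21}, at the cost of another factor $1+\eps$ and $O(1)$ additional time, this matching can be made to change by $O(1)$ edges per update. Theorem \ref{thm:approx} now gives the following.

\begin{corollary}\label{cor:approx}
Fix $\eps>0$. In graphs whose arboricity never exceeds a given bound $\alpha$, a $3$-maximal matching that is a $(1+\eps)$-approximate MCM can be maintained deterministically in worst-case time $O(\alpha+\plog)$ per update.
\end{corollary}

\subsection{Paths of Length Five and Nine}

\begin{theorem}\label{thm:five}
In graphs whose arboricity never exceeds $\alpha$, a $5$-maximal matching can be maintained deterministically in amortized time $O(\alpha^2\log n+\plog)$ per update.
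\end{theorem}
\begin{proof}
Let $d=O(\alpha+\plog)$, with $d\ge\log n$, bound the degrees of the free vertices and the out-degrees in the orientation of Theorem \ref{thm:orient}. We label a matched vertex $v$ by $f$ if $f$ is the only free neighbor of $\mate(v)$, and by $*$ if $\mate(v)$ has at least two free neighbors. All other vertices are unlabeled. An edge is \emph{critical} if both its ends are labeled, and they are not labeled by the same free vertex. When $M$ is $3$-maximal no edge of $M$ is critical, and the critical edges are exactly the middle edges of the augmenting paths of length $5$.

Each vertex stores its labeled in-neighbors in a search tree ordered by label. So a change of label costs $O(d\log n)$ time, and an arc operation costs $O(\log n)$. We can find a critical edge at a vertex, if there is one, in $O(d)$ time: we scan its out-neighbors, and examine the first and the last element of its tree.

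A round of Section \ref{sec:main} changes $O(d)$ labels. After the round, we put the relabeled vertices and the ends of the updated edge in a work list. Then every critical edge has an end in the list. While the list is nonempty, we examine one of its vertices. If it has no critical edge, we remove it from the list. Otherwise we augment along a corresponding path $f,u,v,v',u',f'$, and add the $O(d)$ relabeled vertices to the list. The matching stays $3$-maximal: $f$ and $f'$ had no free neighbors, and the only possible free neighbor of $v$ was $f$.

When the list is empty, $M$ is $5$-maximal. Each round and each augmentation accounts for $O(d^2\log n+\plog)$ time. There are at most as many augmentations as updates, because $|M|$ is at most the number of additions, and decreases only by one per deletion.
\end{proof}

\begin{theorem}\label{thm:nine}
Assume the OMv conjecture, and fix $0<\eps<1/2$. No algorithm maintains a $9$-maximal matching in $n$-vertex bipartite graphs of arboricity at most $2$ with amortized update time $O(n^{1/2-\eps})$.
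\end{theorem}
\begin{proof}
Use the graphs of Section \ref{sec:lower} with $\gamma=1-\eps$, and replace each edge between a column $x$ and a row $r$ by a \emph{connector}, a path $x,p,q,r$ with two new vertices. The resulting graph is bipartite and $2$-degenerate, so its arboricity is at most $2$. It has $n=O(N^2)$ vertices. Call a connector \emph{full} if both its outer edges are in $M$. Let $Z$ be the set of columns that are on and lie on a full connector. This set has size at most $a$ and is found in $O(a)$ time.

We claim that, as in Lemma \ref{lem:span}, the columns of $Z$ determine the product. Suppose that $x,p,q,r$ is a connector, $x$ is on, and no connector joins $r$ to $Z$. Then $x\notin Z$, so $x$ is unmatched, or is matched into a connector whose other inner vertex is unmatched. Thus there is an even alternating path $P_x$ of length at most $2$ from an unmatched vertex to $x$. The same holds for $r$, unless $r$ lies on a full connector. In that case the column of this connector is off, and its switch is unmatched. So there is always an even alternating path $P_r$ of length at most $4$ from an unmatched vertex to $r$.

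The connector $x,p,q,r$ is not full, and by maximality it contains an edge of $M$. If this edge is $\{x,p\}$, then $q$ is unmatched and extends $P_r$ to an augmenting path. If it is $\{q,r\}$, then $p$ extends $P_x$ to one. If it is $\{p,q\}$, then $P_x$, the connector and $P_r$ form an augmenting path of length at most $2+3+4=9$. Each case is a contradiction, which proves the claim.

An update time of $O(n^{1/2-\eps})=O(N^{\gamma-\eps})$ would now solve OMv within the time \eqref{eq:total}.
\end{proof}

For $5$-maximal matchings the best dependence on $\alpha$ thus lies between linear and quadratic, under OMv. We leave this gap open, as well as the case of length $7$.

\end{document}
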